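\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Gleason polynomials and moduli of quadratic maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramadas proved that irreducibility over $\QQ$ of the Gleason polynomial $G_n$ forces irreducibility over $\CC$ of the curve $\Per_n(0)$ of quadratic rational maps with a critical point of period $n$. We give a short, self-contained proof. Once a fixed point is marked, the curve is described by a recursively defined polynomial in two variables. One substitution in the recursion leads to $G_n$, a second leads to a linear polynomial, and the theorem follows from these two computations.
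\end{abstract}
\maketitle

\section{Introduction}

The \emph{Gleason polynomial} $G_n\in\QQ[c]$ is the monic polynomial with one simple root for each $c\in\CC$ such that $0$ has exact period $n$ under $z^2+c$. In the moduli space $\cM_2$ of quadratic rational maps, the maps having a critical point of exact period $n$ form Milnor's curve $\Per_n(0)$ \cite{Mil}. It is conjectured that $G_n$ is irreducible over $\QQ$, and that $\Per_n(0)$ is irreducible over $\CC$. Ramadas \cite[Theorem 1.1]{Ram} showed that the first conjecture implies the second, one period at a time. We give a new proof of that result, which is stated in \cite{Ram} for $n\ge4$.

\begin{theorem}\label{thm:main}
For each $n\ge2$, irreducibility of $G_n$ over $\QQ$ implies irreducibility of $\Per_n(0)$ over $\CC$.
\end{theorem}

The hypothesis holds for $n\le19$, by a computation of Doyle, Fili and Tobin reported in \cite{Ram}.

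Our proof takes place in the family
\[
f_{a,b}(z)=1+\frac{az^2}{1+bz}.
\]
The parameters for which $0$ has exact period $n$ map onto $\Per_n(0)$. Up to a finite set, they are the zeros of a polynomial $\Phi_n(a,b)$ that is monic in $a$. We make two substitutions.
\begin{itemize}
\item Setting $b=0$ turns $\Phi_n$ into a divisor of $G_n$. So $\Phi_n$ is irreducible over $\QQ$ if $G_n$ is, and its complex factors are then all conjugate.
\item Setting $b=-1+a^{n-1}u$ and keeping the lowest-order term in $a$ turns $\Phi_n$ into a polynomial of degree $1$ in $u$. Conjugate factors contribute equally to this degree, so there is only one factor.
\end{itemize}
The second substitution also recovers the unconditional result of \cite[Theorem 1.3]{Ram}, although we do not need it for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:point}
Let $n\ge2$. Some projective completion of $\Per_n(0)$ over $\QQ$ contains a smooth rational point.
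\end{theorem}

\subsection{Finding the rational branch in a parameter plane}
The proof in \cite{Ram} obtains irreducibility over $\QQ$ from Milnor's description of the points at infinity of $\Per_n(0)$. It then passes to a birational model in a Hurwitz space, compactifies by admissible covers, and shows that a certain boundary point is smooth, using deformation-theoretic coordinates from \cite{RS}. Here monicity replaces Milnor's description, and one induction (Lemma \ref{lem:initial}) replaces the Hurwitz space and its boundary. We have no need of a birational model, since the image of an irreducible set is irreducible.

The second substitution has a dynamical meaning. Suppose that $a$ is small and $b=-1+a^{n-1}u$. Then the critical value $1$ is very near the pole, and its image is $1+a^{2-n}/u$. Each further iterate multiplies this large number by about $-a$, so $f_{a,b}^n(0)$ is about $1+(-1)^n/u$. Exactly one value of $u$ makes this vanish.

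\subsection{Notes and references}
The two-step plan, through the polynomial locus and one rational branch at infinity, is Ramadas's. So is the degeneration: along our branch the critical cycle degenerates to the chain of rational curves in \cite[Figure 2]{Ram}. Our contribution is a choice of coordinates in which both steps can be read from a single recursion.

In method, the closest work is that of Buff, Epstein and Koch \cite[\S2]{BEK}, who were inspired by Bousch \cite{Bou}. They treat quadratic rational maps with a prefixed critical point by marking fixed points, writing a recursion for the critical orbit, restricting to a line of polynomials, and finding a linear term at a degenerate parameter. Our final step is a form of the Newton polygon test for absolute irreducibility of Bertone, Ch\`eze and Galligo \cite[Proposition 3]{BCG}. Lemma \ref{lem:gleason} is Gleason's classical observation \cite[Expos\'e XIX]{DH}. We include proofs of both. The map $f_{a,b}$ is conjugate to $a+z^2/(1+\rho z)$ with $\rho=b/a$. The slices $\rho=0$ and $\rho=1$ appear in Kiwi's study \cite{Kiw} of the punctures of $\Per_n(0)$, a subject that goes back to Stimson \cite{Sti}.

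\section{Background: the parameter plane}

From now on, fix $n\ge2$.

\subsection{Quadratic rational maps with a marked fixed point}
For $(a,b)\in\CC^*\times\CC$, the map $f_{a,b}$ has degree $2$ and a critical point at $0$. Taking conjugacy classes defines a morphism $\nu:\CC^*\times\CC\to\cM_2$. Let $V_n\subset\CC^*\times\CC$ be the set of parameters for which $0$ has exact period $n$.

\begin{lemma}\label{lem:onto}
We have $\nu(V_n)=\Per_n(0)$.
\end{lemma}

\begin{proof}
Clearly $\nu(V_n)\subset\Per_n(0)$. Conversely, let $f$ be a quadratic map with a critical point $x$ of exact period $n$, and let $y$ be any fixed point of $f$. As $n\ge2$, the points $x,f(x),y$ are distinct, and we conjugate them to $0,1,\infty$. Now $f-1$ has degree $2$, a double zero at $0$, and a pole at $\infty$. Hence $f-1=az^2/(1+bz)$ with $a\ne0$.
\end{proof}

\subsection{The equation of the curve}
Define $P_k,Q_k\in\ZZ[a,b]$ by $P_1=Q_1=1$ and
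\begin{equation}\label{eq:rec}
Q_{k+1}=Q_k(Q_k+bP_k),\qquad P_{k+1}=Q_{k+1}+aP_k^2.
\end{equation}
By induction, when $a\neq0$ the polynomials $P_k$ and $Q_k$ do not both vanish, and $f_{a,b}^k(0)=P_k/Q_k$. So
\begin{equation}\label{eq:zero}
f_{a,b}^k(0)=0\iff P_k(a,b)=0\qquad\text{for }a\ne0.
\end{equation}
Put $N_k=2^{k-1}-1$, so that $N_{k+1}=2N_k+1$. Again by induction, $\deg_aQ_k\le N_k$ and $P_k$ is monic in $a$ of degree $N_k$. Every factor of $P_k$ can therefore be scaled to be monic in $a$, and we always scale factors in this way. In particular, \emph{a nonconstant factor of $P_k$ stays nonconstant when we set $b=0$.}

\begin{lemma}[Gleason]\label{lem:gleason}
The roots of $P_k(a,0)$ are simple. They are the $c\ne0$ such that $0$ has period dividing $k$ under $z^2+c$.
\end{lemma}

\begin{proof}
Put $g_0=0$ and $g_k(a)=aP_k(a,0)$. Since $Q_k(a,0)=1$, the recursion gives $g_k=g_{k-1}^2+a$. Thus $g_k(c)$ is the $k$th iterate of $0$ under $z^2+c$. A root $c$ of $g_k$ is an algebraic integer and $-1/2$ is not, so $g_k'(c)=2g_{k-1}(c)g_{k-1}'(c)+1\ne0$. Hence $g_k$ has simple roots, and dividing by $a$ removes the root $0$.
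\end{proof}

Factor $P_n$ into irreducibles over $\QQ$, and discard each factor that divides some $P_k$ with $k<n$. Let $\Phi_n\in\QQ[a,b]$ be the product of the factors that remain.

\begin{lemma}\label{lem:Phi}
The set $V_n$ is the complement of a finite subset of $\{\Phi_n=0\}\subset\CC^2$, and $\Phi_n(a,0)$ divides $G_n(a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, $V_n$ consists of the zeros of $\Phi_n$ at which $aP_1\cdots P_{n-1}$ does not vanish. These two polynomials are coprime, by the definition of $\Phi_n$ and because $P_n(0,0)\ne0$. So they have finitely many common zeros.

Now let $c$ be a root of $\Phi_n(a,0)$. By Lemma \ref{lem:gleason}, $c$ is simple and nonzero, and the exact period $k$ of $0$ under $z^2+c$ divides $n$. We must show that $k=n$. Suppose that $k<n$, and choose a $\QQ$-irreducible factor $H$ of $P_k$ with $H(c,0)=0$. Since $k\mid n$, \eqref{eq:zero} shows that $aP_n$ vanishes wherever $H$ does. As $H\ne a$, the Nullstellensatz gives $H\mid P_n$. So $H$ is a discarded factor, and $H\Phi_n\mid P_n$. Then $c$ is a multiple root of $P_n(a,0)$, contradicting Lemma \ref{lem:gleason}.
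\end{proof}

\section{The \texorpdfstring{$\QQ$}{Q}-rational branch}

Let $O(a)$ denote any multiple of $a$ in $\CC[a,u]$. For nonzero $H\in\CC[a,b]$, there are a unique $m\ge0$ and a unique nonzero $H^\star\in\CC[u]$ with
\[
H(a,\,-1+a^{n-1}u)=a^m\bigl(H^\star(u)+O(a)\bigr).
\]
Set $\delta(H)=\deg H^\star\ge0$. Then $\delta(H_1H_2)=\delta(H_1)+\delta(H_2)$. Since the substitution has rational coefficients, $\delta(H)$ does not change when an automorphism of $\CC$ is applied to the coefficients of $H$.

\begin{lemma}\label{lem:initial}
We have $P_k^\star=1$ for $1\le k<n$, and $P_n^\star=1+(-1)^nu$. Consequently $\delta(\Phi_n)=1$.
\end{lemma}

\begin{proof}
Substitute $b=-1+a^{n-1}u$. We claim that, for $2\le k\le n$,
\begin{equation}\label{eq:orders}
Q_k=(-1)^k\,u\,a^{N_k+n-k}\bigl(1+O(a)\bigr),\qquad P_k-Q_k=a^{N_k}\bigl(1+O(a)\bigr).
\end{equation}
This holds for $k=2$, where $Q_2=1+b=ua^{n-1}$ and $P_2-Q_2=a$. If it holds for some $k<n$, then $a^{N_k+1}$ divides $Q_k$, so
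\[
P_k=a^{N_k}\bigl(1+O(a)\bigr),\qquad Q_k+bP_k=-a^{N_k}\bigl(1+O(a)\bigr).
\]
Inserting these into \eqref{eq:rec} and using $N_{k+1}=2N_k+1$ gives \eqref{eq:orders} for $k+1$, which proves the claim.

Along the way we saw that $P_k^\star=1$ for $2\le k<n$, and $P_1^\star=1$ is trivial. Adding the two formulas in \eqref{eq:orders} for $k=n$ gives $P_n^\star=1+(-1)^nu$. Finally, each discarded factor of $P_n$ divides some $P_k$ with $k<n$, and so has $\delta=0$. Therefore $\delta(\Phi_n)=\delta(P_n)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $G_n$ is irreducible over $\QQ$. The polynomial $\Phi_n$ is nonconstant, since $\delta(\Phi_n)=1$. A factorization of $\Phi_n$ into two nonconstant rational factors would give such a factorization of $\Phi_n(a,0)$, which divides $G_n$ by Lemma \ref{lem:Phi}. So $\Phi_n$ is irreducible over $\QQ$.

Let $H$ be an irreducible factor of $\Phi_n$ over $\CC$, and let $H_1,\dots,H_r$ be its distinct conjugates under $\Aut(\CC)$. Their product has rational coefficients and divides $\Phi_n$, so it equals $\Phi_n$. Hence
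\[
1=\delta(\Phi_n)=r\,\delta(H),
\]
and $r=1$. Thus $\Phi_n$ is irreducible over $\CC$. By Lemma \ref{lem:Phi} the set $V_n$ is irreducible, and by Lemma \ref{lem:onto} so is its image $\Per_n(0)$.
\end{proof}

\begin{remark}
For example, take $n=3$ and write $y=1+b$. Then $\Phi_3=P_3=a^3+2a^2y+2ay^2-ay+y^3$. Setting $y=1$ gives $a^3+2a^2+a+1=G_3(a)$, and setting $y=a^2u$ gives $a^3(1-u+O(a))$.
\end{remark}

\begin{remark}[Proof of Theorem \ref{thm:point}]
We use two standard facts \cite{Mil,Sil}: the space $\cM_2$ is the coarse moduli space of quadratic maps over $\QQ$, and the elementary symmetric functions of the three fixed point multipliers are regular functions on it. Let $X$ be a projective completion of $\Per_n(0)$ over $\QQ$ that is smooth at the added points. To obtain one, normalize any completion at those points.

By Lemma \ref{lem:initial} and Hensel's lemma, there is $u(t)\in\QQ[[t]]$ such that $P_n$ vanishes at $(a,b)=(t,\,-1+t^{n-1}u(t))$, while $P_1,\dots,P_{n-1}$ do not. Then $f_{a,b}$ defines a $\QQ((t))$-point of $\Per_n(0)$. Since $X$ is projective, this extends to a morphism $\Spec\QQ[[t]]\to X$, and $t=0$ maps to a rational point $x$. If $x$ lay in $\Per_n(0)$, the fixed point multipliers of $f_{a,b}$ would be integral over $\QQ[[t]]$. But the multiplier at $\infty$ is $b/a$, which has a pole at $t=0$. So $x$ is one of the added points, and $X$ is smooth at $x$.
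\end{remark}

\begin{thebibliography}{BCG10}

\bibitem[BCG10]{BCG}
C.~Bertone, G.~Ch\`eze and A.~Galligo, \emph{Modular Las Vegas algorithms for polynomial absolute factorization}, J. Symbolic Comput. \textbf{45} (2010); arXiv:0911.5024.

\bibitem[Bou92]{Bou}
T.~Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe}, Ph.D. thesis, Universit\'e de Paris-Sud, Orsay, 1992.

\bibitem[BEK18]{BEK}
X.~Buff, A.~L.~Epstein and S.~Koch, \emph{Rational maps with a preperiodic critical point}, arXiv:1806.11221.

\bibitem[DH85]{DH}
A.~Douady and J.~H.~Hubbard, \emph{\'Etude dynamique des polyn\^omes complexes}, Publications Math\'ematiques d'Orsay, 1984--85.

\bibitem[Kiw25]{Kiw}
J.~Kiwi, \emph{Asymptotics of transversality in periodic curves of quadratic rational maps}, arXiv:2501.13738.

\bibitem[Mil93]{Mil}
J.~Milnor, \emph{Geometry and dynamics of quadratic rational maps}, Experiment. Math. \textbf{2} (1993), 37--83.

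\bibitem[Ram22]{Ram}
R.~Ramadas, \emph{Moduli spaces of quadratic maps: arithmetic and geometry}, arXiv:2205.07349.

\bibitem[RS20]{RS}
R.~Ramadas and R.~Silversmith, \emph{Equations at infinity for critical-orbit-relation families of rational maps}, arXiv:2008.10095.

\bibitem[Sil98]{Sil}
J.~H.~Silverman, \emph{The space of rational maps on $\mathbb{P}^1$}, Duke Math. J. \textbf{94} (1998), 41--77.

\bibitem[Sti93]{Sti}
J.~Stimson, \emph{Degree two rational maps with a periodic critical point}, Ph.D. thesis, University of Liverpool, 1993.

\end{thebibliography}
\end{document}
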